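\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
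\newcommand{\ul}{\underline}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\SmlSm}{\mathrm{SmlSm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\unit}{\mathbf{1}}

\title{On the comparison of log motivic and motivic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of Park's theorem that, over a perfect field with resolution of singularities, $\SH(k)$ embeds monoidally into $\logSH(k)$ as the subcategory of $\A^1$-local objects.
One change of variable in a standard \'etale equation replaces the blow-up formula and the purity theorem for log schemes.
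The argument also gives an unstable embedding.
\end{abstract}

\maketitle

\section{Introduction}

Binda-Park-{\O}stv{\ae}r \cite{logSH} construct a stable $\infty$-category $\logSH(k)$ from log smooth fs log schemes over a field $k$,
with $\square:=(\P^1,\infty)$ as the interval.
Every such log scheme $Y$ has an \emph{interior} $Y^\circ:=Y-\partial Y$,
the smooth open subscheme where its log structure is trivial.
Passing to interiors relates $\logSH(k)$ to the $\infty$-category $\SH(k)$ of Morel-Voevodsky \cite{MV}.
Park \cite[Theorem 1.1]{Park} describes this relation as follows,
and our purpose is to prove his theorem more simply.

\begin{thm}
\label{main}
Suppose that $k$ is a perfect field with resolution of singularities.
Then there is a functor $\omega_\sharp\colon \logSH(k)\to \SH(k)$ with a right adjoint $\omega^*$ such that the following hold.
\begin{enumerate}
\item[\textup{(1)}]
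If $Y\in \lSm/k$, then $\omega_\sharp \Sigma_{\P^1}^\infty Y_+\simeq \Sigma_{\P^1}^\infty Y^\circ_+$.
\item[\textup{(2)}]
If $Y\in \lSm/k$ is proper, then $\omega^*\Sigma_{\P^1}^\infty Y^\circ_+\simeq \Sigma_{\P^1}^\infty Y_+$.
\item[\textup{(3)}]
The functor $\omega_\sharp$ is monoidal and colimit preserving.
\item[\textup{(4)}]
The functor $\omega^*$ is monoidal, colimit preserving, and fully faithful.
\item[\textup{(5)}]
An object of $\logSH(k)$ is in the essential image of $\omega^*$ if and only if it is $\A^1$-local.
\end{enumerate}
\end{thm}

In particular $\omega^*\Sigma^{p,q}\unit\simeq \Sigma^{p,q}\unit$,
so the two sphere spectra have the same homotopy groups \cite[Corollary 1.2]{Park}:

\begin{cor}
For $k$ as above and $p,q\in \Z$,
the functor $\omega^*$ induces an isomorphism
\[
\pi_0\Hom_{\SH(k)}(\Sigma^{p,q}\unit,\unit)
\simeq
\pi_0\Hom_{\logSH(k)}(\Sigma^{p,q}\unit,\unit).
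\]
\end{cor}

The difficulty in Theorem \ref{main} is to show that the log motive of a compactification of $X\in \Sm/k$ satisfies Nisnevich descent in $X$.
In \cite[\S 3]{Park},
a blow-up formula for log schemes and embedded resolution inside $X$ reduce this to excision along a smooth divisor.
That case is treated by compactifying the deformation to the normal cone and applying the log purity theorem \cite[Theorem 7.5.4]{logDM}.

We use none of these steps.
We show instead that a Nisnevich cover of $Y^\circ$ can be refined by alternating admissible blow-ups and strict Nisnevich covers of $Y$.
Locally the cover is given by an equation $t+a_2t^2+\cdots+a_dt^d=a$ whose coefficients have poles along the boundary $\{s=0\}$.
The substitution $t=s^Nu$ moves all the poles to the right-hand side,
and a blow-up turns the right-hand side into a morphism to $\P^1$.
The new equation defines the required cover (Lemma \ref{hensel}).
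This argument uses neither $\square$-invariance nor stability,
so it also gives an unstable statement (Corollary \ref{unstable}).
We prove (5) directly as well,
whereas \cite{Park} deduces it from \cite[Proposition 2.5.7]{logA1}.

The principle that Nisnevich covers of the interior extend after a blow-up is due to Kahn-Miyazaki \cite[Theorem 1 and \S 2]{KaMi},
who work with modulus pairs;
see also Kelly-Miyazaki \cite[Proposition 4.28 ff.]{KeMi}.
The proof in \cite{KaMi} compactifies the \'etale morphism and flattens it.
What we contribute is the observation that this principle yields Theorem \ref{main},
and a short proof of the local form of it that we need.
The substitution is the one familiar from Hensel's lemma,
and the formal framework is that of cocontinuous functors \cite[Expos\'e III]{SGA4}.

Recently,
Park \cite{ParkMS} has identified $\logSH$ with the $\infty$-category $\mathrm{MS}$ of Annala-Hoyois-Iwasa,
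and he uses Theorem \ref{main} as an input to show that motives of smooth proper schemes are $\A^1$-local in $\mathrm{MS}(k)$.
Burghardt \cite[Theorem 3.1.1]{Bur} shows that the sphere in $\mathrm{MS}(S)$ is $\A^1$-invariant for regular locally noetherian $S$,
after inverting the primes that are not invertible on $S$.
We do not use these results.

\subsection*{Notation and conventions}

We take the definition of $\logSH(k)$ from \cite[\S 4]{Park} and recall it in \S \ref{proof}.
Numbers in \cite{Park} refer to the arXiv version.
Monoidal means symmetric monoidal.
Schemes carry the trivial log structure,
and we identify an object with the presheaf it represents.

\medskip

\begin{tabular}{l|l}
$k$ & a perfect field with resolution of singularities
\\
$\Sm/k$ & smooth separated $k$-schemes of finite type
\\
$\lSm/k$ & log smooth separated fs log schemes of finite type over $k$
\\
$\ul{Y}$ & the underlying scheme of $Y$
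\\
$\SmlSm/k$ & those $Y\in \lSm/k$ with $\ul{Y}$ smooth, i.e., smooth schemes
\\
& with a strict normal crossing divisor $\partial Y$
\\
$\PSh(\cC)$, $\PSh(\cC,\Sp)$ & presheaves of spaces, resp.\ spectra, on $\cC$
\\
$\Hom$ & the mapping space
\end{tabular}

\section{Admissible blow-ups and dense subpresheaves}
\label{dense}

For $Y\in \lSm/k$,
the scheme $\ul{Y}$ is normal,
$Y^\circ$ is dense in it,
and the log structure consists of the functions that are invertible on $Y^\circ$ \cite[Theorems 4.1, 8.2, 11.6]{Kato}.
Hence a morphism $T\to Y$ in $\lSm/k$ is the same as a morphism $\ul{T}\to \ul{Y}$ that maps $T^\circ$ into $Y^\circ$ \cite[Proposition III.1.6.2]{Ogu},
and it is determined by its restriction to $T^\circ$.
For a presheaf $\cF$ on $\Sm/k$,
we define a presheaf on $\lSm/k$ by
\[
(\omega^*\cF)(T):=\cF(T^\circ).
\]
Thus $Y$ is a subpresheaf of $\omega^*Y^\circ$.

An \emph{admissible blow-up} is a proper morphism in $\lSm/k$ that induces an isomorphism of interiors.
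We need resolution of singularities only in the two forms in which it is used in \cite[\S 2]{Park}:
\begin{enumerate}
\item[(R1)]
Every $X\in \Sm/k$ is the interior of a proper object of $\SmlSm/k$.
\item[(R2)]
Let $Y\in \lSm/k$,
and let $Z\to \ul{Y}$ be a proper morphism of schemes that is an isomorphism over $Y^\circ$.
Then there is an admissible blow-up $Y'\to Y$ with $Y'\in \SmlSm/k$ such that $\ul{Y'}\to \ul{Y}$ factors through $Z$.
\end{enumerate}
The next lemma is the usual graph argument,
as in \cite[Proposition 2.1]{Park}.

\begin{lem}
\label{extend}
Let $Y_1\to Y_2\leftarrow T$ be morphisms in $\lSm/k$,
the first of which is proper.
Then every $Y_2$-morphism $f\colon T^\circ\to Y_1$ extends to a $Y_2$-morphism $T'\to Y_1$ for some admissible blow-up $T'\to T$.
\end{lem}
\begin{proof}
The closure of the graph of $f$ in $\ul{T}\times_{\ul{Y_2}}\ul{Y_1}$ is proper over $\ul{T}$,
and its projection to $\ul{T}$ is an isomorphism over $T^\circ$.
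Apply (R2) to it.
\end{proof}

In this section and the next,
we fix a presentable $\infty$-category $\sT$ and a colimit preserving functor
\[
M\colon \PSh(\lSm/k)\to \sT
\]
that inverts admissible blow-ups and inclusions of strict Nisnevich covering sieves.
A strict Nisnevich cover of $Y$ is a Nisnevich cover of $\ul{Y}$ with the log structure pulled back from $Y$.

\begin{df}
An inclusion $\cF\subset \cG$ of presheaves of sets on $\lSm/k$ is \emph{dense} if $M(\cF\times_{\cG}T)\to M(T)$ is an isomorphism for every $T\in \lSm/k$ and every $T\to \cG$.
\end{df}

Dense inclusions are stable under base change,
and strict Nisnevich covering sieves are dense.
The functor $M$ inverts every dense inclusion,
since $\cG$ is a colimit of representable presheaves and colimits in $\PSh(\lSm/k)$ are universal.

\begin{lem}
\label{transitive}
Let $\cF,\cF'\subset \cG$ be subpresheaves with $\cF'$ dense.
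If $\cF\times_{\cG}T\subset T$ is dense for every $T\to \cF'$ with $T\in \lSm/k$,
then $\cF\subset \cG$ is dense.
\end{lem}
\begin{proof}
The hypotheses are stable under base change,
so it suffices to show that $M$ inverts $\cF\subset \cG$.
The inclusions $\cF\cap \cF'\subset \cF'$ and $\cF'\subset \cG$ are dense by assumption,
and $\cF\cap \cF'\subset \cF$ is dense by base change.
We conclude by the two-out-of-three property.
\end{proof}

\begin{lem}
\label{adm}
Let $i\colon \cF\subset \cG$ be an inclusion of presheaves of sets.
Suppose that for every $T$,
each element of $\cG(T)$ restricts to an element of $\cF(T')$ for some admissible blow-up $T'\to T$.
Then $i$ is dense.
\end{lem}
\begin{proof}
The hypothesis is stable under base change,
so it suffices to show that $M(i)$ is an isomorphism.
Using the right adjoint of $M$,
we reduce to showing that $\Hom(i,\cE)$ is an isomorphism for every $\cE\in \PSh(\lSm/k)$ that inverts admissible blow-ups.

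There is at most one $T$-morphism between two admissible blow-ups of $T$,
so they form a cofiltered category by Lemma \ref{extend}.
By the same lemma,
a morphism $T\to Y$ lifts to any given admissible blow-up of $Y$ after an admissible blow-up of $T$.
Such lifts are unique.
Hence $T\mapsto \{T'\}_{T'\to T}$ is a functor $\lSm/k\to \Pro(\lSm/k)$ with a natural transformation to the inclusion.
Evaluating presheaves on these pro-objects,
we obtain an endofunctor $\cH\mapsto \widehat{\cH}$ of $\PSh(\lSm/k)$ and a natural morphism $\cH\to \widehat{\cH}$,
where
\[
\widehat{\cH}(T):=\colim_{T'\to T}\cH(T').
\]
Our assumptions imply that $\widehat{\cF}\to \widehat{\cG}$ and $\cE\to \widehat{\cE}$ are isomorphisms.
The composite
\[
\Hom(\cH,\cE)\to \Hom(\widehat{\cH},\widehat{\cE})\to \Hom(\cH,\widehat{\cE})\simeq \Hom(\cH,\cE)
\]
is the identity, naturally in $\cH$.
Hence $\Hom(i,\cE)$ is a retract of the isomorphism $\Hom(\widehat{\cG},\widehat{\cE})\to \Hom(\widehat{\cF},\widehat{\cE})$.
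\end{proof}

\begin{prop}
\label{local}
Let $Y\in \lSm/k$.
\begin{enumerate}
\item[\textup{(1)}]
If $Y$ is proper,
then $M(Y)\to M(\omega^*Y^\circ)$ is an isomorphism.
\item[\textup{(2)}]
A sieve on $Y$ is dense if its pullback to an admissible blow-up of $Y$ is dense,
or if its pullbacks to the members of a strict Nisnevich cover of $Y$ are dense.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{extend},
the hypothesis of Lemma \ref{adm} holds for $Y\subset \omega^*Y^\circ$ when $Y$ is proper.
This proves (1).
For the same reason,
the sieve generated by an admissible blow-up is dense.
Now (2) follows from Lemma \ref{transitive}.
\end{proof}

\section{Extensions of Nisnevich covers}
\label{covers}

\begin{df}
A sieve $R$ on $X\in \Sm/k$ is \emph{good} if $\omega^*R\subset \omega^*X$ is dense.
\end{df}

The functor $\omega^*$ preserves fiber products,
so good sieves are stable under pullback.
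If $\{X_i\to X\}$ generates a good sieve $R'$ and every $R\times_X X_i$ is good,
then $R$ is good by Lemma \ref{transitive},
because every $T\to \omega^*R'$ factors through some $\omega^*X_i$.
Hence the good sieves form a Grothendieck topology on $\Sm/k$.
We will show that it is at least as fine as the Nisnevich topology.

Explicitly,
$R$ is good if and only if for every $Y\in \lSm/k$ and every morphism $Y^\circ\to X$,
the sieve
\[
R_Y:=\{T\to Y : \text{the composite $T^\circ\to Y^\circ\to X$ belongs to $R$}\}
\]
on $Y$ is dense.
By (R2) and Proposition \ref{local}(2),
it is enough to check this Zariski locally on objects of $\SmlSm/k$.
So we may assume that $Y$ is nonempty and
\begin{equation}
\label{principal}
\ul{Y}=\Spec B,
\qquad
Y^\circ=\Spec B[1/s]
\end{equation}
for a nonzerodivisor $s\in B$.

\begin{lem}
\label{zariski}
Every Zariski covering sieve $R$ on $X\in \Sm/k$ is good.
\end{lem}
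\begin{proof}
Let $Y^\circ\to X$ be a morphism with $Y$ as in \eqref{principal}.
Choose $a_0,\ldots,a_n$ generating the unit ideal of $B[1/s]$ such that every $D(a_i)\to X$ belongs to $R$.
By Lemma \ref{extend},
the morphism $[a_0:\cdots:a_n]\colon Y^\circ\to \P^n$ extends to an admissible blow-up $Y'$ of $Y$.
The standard affine cover of $\P^n$ pulls back to an open cover of $Y'$ whose members have interiors $D(a_i)$,
and hence belong to $R_Y$.
So $R_Y$ is dense by Proposition \ref{local}(2).
\end{proof}

The following lemma is the main step.

\begin{lem}
\label{hensel}
Let $X=\Spec A\in \Sm/k$,
let $a\in A$,
and let $p,g\in A[t]$ satisfy $p\equiv t \pmod{t^2}$ and $g(0)=1$.
Suppose that
\[
V:=\Spec A[t,1/g]/(p-a)
\]
is \'etale over $X$.
Then every sieve $R$ on $X$ containing $D(a)$ and $V$ is good.
\end{lem}
\begin{proof}
Let $Y^\circ\to X$ be a morphism with $Y$ as in \eqref{principal}.
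We use the same letters for the images of $a$, $p$, and $g$ in $B[1/s][t]$.
For $N$ large,
the polynomials
\[
q(u):=s^{-N}p(s^Nu),
\qquad
h(u):=g(s^Nu)
\]
have coefficients in $B$.
Write $q(u)=ur(u)$.
Then $q'(0)=r(0)=h(0)=1$.

By Lemma \ref{extend},
the function $s^{-N}a$ on $Y^\circ$ extends to a morphism $b\colon Y'\to \P^1$ for an admissible blow-up $Y'\to Y$.
Set
\begin{align*}
U&:=b^{-1}(\P^1-\{0\}),
\\
W&:=\{\,q(u)=b,\ q'(u)r(u)h(u)\neq 0\,\}\subset b^{-1}(\A^1)\times \Spec k[u],
\end{align*}
with the log structures pulled back from $Y'$.
The morphism $W\to Y'$ is strict \'etale since $q'(u)$ is invertible on $W$.
It is an isomorphism over $b^{-1}(0)$,
where the conditions defining $W$ are equivalent to $u=0$.
Hence $\{U,W\}$ is a strict Nisnevich cover of $Y'$.

The morphism $U^\circ\to X$ factors through $D(a)$.
On $W^\circ$ we have $p(s^Nu)=s^Nq(u)=a$,
and $g(s^Nu)=h(u)$ is invertible.
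So $t=s^Nu$ defines an $X$-morphism $W^\circ\to V$.
Thus $U$ and $W$ belong to $R_Y$,
which is therefore dense by Proposition \ref{local}(2).
\end{proof}

\begin{prop}
\label{nisnevich}
Every Nisnevich covering sieve $R$ on $X\in \Sm/k$ is good.
In particular,
$M(\omega^*R)\to M(\omega^*X)$ is an isomorphism.
\end{prop}
\begin{proof}
The Nisnevich topology is generated by the distinguished squares and the empty cover of the empty scheme \cite[\S 3, Proposition 1.4]{MV}.
The latter is a Zariski cover.
So we may assume that $R$ contains the complement of a closed subscheme $Z\subset X$ and an \'etale morphism $X'\to X$ with a section $\sigma\colon Z\to X'$ over $Z$.
By Lemma \ref{zariski},
it suffices to show that $R$ is good on a neighborhood of each $x\in X$.
This is clear if $x\notin Z$,
so let $x\in Z$.

\'Etale morphisms are locally standard \'etale \cite[Tag 02GT]{Stacks}.
Thus, after replacing $X$ by an affine neighborhood $\Spec A$ of $x$,
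the point $\sigma(x)$ has an open neighborhood of the form
\[
V=\Spec A[t,1/g]/(e),
\]
where $e,g\in A[t]$ and $e'$ is invertible on $V$.
Shrinking $X$,
we may assume that $\sigma(Z)\subset V$.
Lift $\sigma^*t\in \cO(Z)$ to $A$ and subtract this lift from $t$,
so that $\sigma^*t=0$.
Then $e(0)$ vanishes on $Z$,
while $e'(0)$ and $g(0)$ are invertible on $Z$.
Shrinking $X$ again and dividing $e$ and $g$ by units of $A$,
we may assume that $e'(0)=g(0)=1$.
Now $e=p-a$ with $a:=-e(0)$ and $p\equiv t\pmod{t^2}$.
Since $D(a)\subset X-Z$ and $V\subset X'$,
Lemma \ref{hensel} applies to $R$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

We first recall the definitions in \cite[\S 4]{Park}.
The $\infty$-category $\SH_{S^1}(k)$ consists of the $\A^1$-invariant Nisnevich sheaves of spectra on $\Sm/k$.
The $\infty$-category $\logSH_{S^1}(k)$ consists of the $\square$-invariant strict Nisnevich sheaves of spectra on $\lSm/k$ that invert admissible blow-ups.\footnote{The definition in \cite{logSH} asks only that dividing covers be inverted.
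Under resolution of singularities,
a $\square$-invariant strict Nisnevich sheaf of spectra that inverts dividing covers inverts all admissible blow-ups \cite[Theorem 7.6.7]{logDM};
see \cite[Construction 3.3]{Park}.
So the two definitions agree.
This is needed, here as in \cite{Park}, to pass between the definitions, and it plays no other role in our proof.}
We obtain $\SH(k)$ and $\logSH(k)$ from these by $\otimes$-inverting $\bP:=\Sigma_{S^1}^\infty \P^1/1$,
and we set $\Sigma^{p,q}:=\bP^{\otimes q}[p-2q]\otimes(-)$.

Equip presheaves of spectra with the pointwise smash product,
and let
\[
L\colon \PSh(\Sm/k,\Sp)\to \SH(k),
\qquad
L_{\log}\colon \PSh(\lSm/k,\Sp)\to \logSH(k)
\]
be the canonical functors.
They have the following universal property,
by \cite[Proposition 5.5.4.20]{HTT}, \cite[Proposition 4.1.7.4]{HA}, and \cite[Proposition 2.9]{Rob}.
For a presentably monoidal $\infty$-category $\cC$,
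composition with $L_{\log}$ identifies the space of monoidal colimit preserving functors $\logSH(k)\to \cC$ with the space of such functors $\PSh(\lSm/k,\Sp)\to \cC$ that send $\bP$ to a $\otimes$-invertible object and invert the strict Nisnevich covering sieves, the admissible blow-ups, and the projections $Y\times \square\to Y$.
The same holds for $L$,
with the Nisnevich covering sieves and the projections $X\times \A^1\to X$.
Both $\infty$-categories are generated under colimits by the objects $\Sigma^{p,q}\Sigma_{\P^1}^\infty Y_+$,
with $Y$ in $\lSm/k$ and $\Sm/k$ respectively,
as one sees by taking $\cC$ to be the subcategory that these objects generate.

An object of $\logSH(k)$ is \emph{$\A^1$-local} if it is local with respect to all the projections $\Sigma^{p,q}\Sigma_{\P^1}^\infty (Y\times \A^1)_+\to \Sigma^{p,q}\Sigma_{\P^1}^\infty Y_+$.
Let $L_{\A^1}$ be the corresponding localization functor,
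and set $M_{\A^1}(Y):=L_{\A^1}\Sigma_{\P^1}^\infty Y_+$.

\begin{lem}
\label{adjoint}
Let $F\colon \cC\to \cD$ and $G\colon \cD\to \cC$ be functors of $\infty$-categories with $FG\simeq \id$.
Let $\eta\colon \id\to GF$ be a natural transformation such that $F\eta$ and $\eta G$ are isomorphisms.
Then $\eta$ exhibits $G$ as a right adjoint of $F$,
and $G$ is fully faithful.
\end{lem}
\begin{proof}
For $A\in \cC$ and $B\in \cD$,
consider the maps
\[
\Hom(FA,B)\xrightarrow{\alpha}\Hom(A,GB)\xrightarrow{F}\Hom(FA,FGB)\xrightarrow{\alpha}\Hom(A,GFGB),
\]
where $\alpha(f):=Gf\circ \eta_A$.
The composites of two consecutive maps are $f\mapsto FGf\circ F\eta_A$ and $g\mapsto \eta_{GB}\circ g$.
Both are isomorphisms,
so all three maps are isomorphisms.
The first map gives the adjunction.
The second, with $A$ in the image of $G$, shows that $G$ is fully faithful because $FG$ is.
\end{proof}

The next lemma is known, cf.\ \cite[Proposition 2.5.7]{logA1}.
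We prove it using the \'etale neighborhoods of \cite[\S 3, Lemma 2.28]{MV}.

\begin{lem}
\label{interior}
For $Y\in \lSm/k$,
the morphism $M_{\A^1}(Y^\circ)\to M_{\A^1}(Y)$ is an isomorphism.
\end{lem}
\begin{proof}
By (R2),
we may assume that $Y\in \SmlSm/k$.
By induction on the number of components of $\partial Y$,
it suffices to show that
\[
C:=\cofib(M_{\A^1}(Y-D)\to M_{\A^1}(Y))
\]
vanishes for a component $D$ of $\partial Y$.
Near any point of $D$,
local coordinates give a strict \'etale morphism to $\square\times Q$,
where $Q:=(\A^1,0)^m\times \A^n$,
such that $D$ is the fiber over $\infty\in \square$.
Such morphisms restrict to open subsets,
so by Mayer-Vietoris we may assume that one exists on all of $Y$.

Then $D$ is \'etale over $\ul{Q}$.
Let $D'$ be $D$ with the log structure pulled back from $Q$.
The fiber of $Y\times_Q D'$ over $\infty$ has underlying scheme $D\times_{\ul{Q}}D$,
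in which the diagonal is open.
Remove the rest of this fiber from $Y\times_Q D'$ to obtain an open subscheme $Y_1$.
The morphisms $Y\leftarrow Y_1\to \square\times D'$ are strict \'etale,
and they are isomorphisms over $\infty$.
The two resulting strict Nisnevich distinguished squares give
\[
C\simeq \cofib(M_{\A^1}(\A^1\times D')\to M_{\A^1}(\square\times D')).
\]
This vanishes since both terms project isomorphically to $M_{\A^1}(D')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On presheaves of spectra,
consider the functor $\omega^*$ of \S \ref{dense} and the functor $\omega_\sharp$ of restriction from $\lSm/k$ to $\Sm/k$.
Both are given by precomposition,
so both are monoidal and preserve colimits.
We have $\omega_\sharp\omega^*=\id$.
The inclusions $T^\circ\to T$ define a monoidal natural transformation $\eta\colon \id\to \omega^*\omega_\sharp$,
and $\omega_\sharp\eta$ and $\eta\omega^*$ are identities.
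The restriction of $Y\in \lSm/k$ to $\Sm/k$ is represented by $Y^\circ$,
and $\eta$ is given at $\Sigma_{S^1}^\infty Y_+$ by the inclusion $Y\subset \omega^*Y^\circ$.
We will descend $\omega_\sharp$, $\omega^*$, and $\eta$ along $L$ and $L_{\log}$,
applying \S \ref{dense} and \S \ref{covers} to the monoidal functor $M:=L_{\log}\Sigma_{S^1}^\infty(-)_+$.

Restriction to $\Sm/k$ takes strict Nisnevich covering sieves to Nisnevich covering sieves,
admissible blow-ups to isomorphisms,
$\square$ to $\A^1$,
and $\bP$ to $\bP$.
Hence $L\omega_\sharp$ induces a functor $\omega_\sharp\colon \logSH(k)\to \SH(k)$ satisfying (1) and (3).

The functor $L_{\log}\omega^*$ inverts the Nisnevich covering sieves by Proposition \ref{nisnevich}.
Proposition \ref{local}(1) gives $M(\omega^*\A^1)\simeq M(\square)\simeq \unit$,
so by monoidality it also inverts the projections $X\times \A^1\to X$.
The same proposition for $\P^1$ and $\Spec k$ shows that $L_{\log}\eta_{\bP}$ is an isomorphism,
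so $L_{\log}\omega^*\bP$ is $\otimes$-invertible.
Hence $L_{\log}\omega^*$ induces a monoidal colimit preserving functor $\omega^*\colon \SH(k)\to \logSH(k)$.
The universal property of $L$ gives $\omega_\sharp\omega^*\simeq \id$.

Next,
regard $L_{\log}\eta$ as a monoidal colimit preserving functor
\[
\PSh(\lSm/k,\Sp)\to \Fun(\Delta^1,\logSH(k)),
\]
where the target has the pointwise tensor product.
Its evaluations at the two vertices factor through $L_{\log}$,
so it inverts every morphism that $L_{\log}$ inverts.
It sends $\bP$ to an isomorphism between $\otimes$-invertible objects,
which is a $\otimes$-invertible object of the target.
Hence it induces a monoidal natural transformation $\eta\colon \id\to \omega^*\omega_\sharp$ on $\logSH(k)$.
By Proposition \ref{local}(1),
$\eta$ is an isomorphism at $\Sigma_{\P^1}^\infty Y_+$ for proper $Y$.
This proves (2).

The transformations $\omega_\sharp\eta$ and $\eta\omega^*$ are isomorphisms on the images of $L_{\log}$ and $L$ respectively.
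Being monoidal,
they are isomorphisms on all the generators $\Sigma^{p,q}\Sigma_{\P^1}^\infty Y_+$,
and hence on all objects.
By Lemma \ref{adjoint},
$\omega^*$ is a fully faithful right adjoint of $\omega_\sharp$.
This proves (4).

It remains to prove (5).
Objects in the image of $\omega^*$ are $\A^1$-local by adjunction,
since $\omega_\sharp$ inverts the projections that define $\A^1$-locality.
For the converse,
we claim that $L_{\A^1}\eta$ is an isomorphism.
The objects at which this holds are closed under colimits and under $\Sigma^{p,q}$,
so it suffices to consider $\Sigma_{\P^1}^\infty Y_+$.
The morphism $Y^\circ\to Y$ is inverted by $L_{\A^1}$ (Lemma \ref{interior}) and by $\omega_\sharp$.
Hence the claim for $Y$ is equivalent to the claim for $Y^\circ$.
By (R1) we may therefore assume that $Y$ is proper,
and then $\eta$ itself is an isomorphism.
This proves the claim.
If $\cE$ is $\A^1$-local,
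then $\eta\colon \cE\to \omega^*\omega_\sharp\cE$ is a morphism of $\A^1$-local objects inverted by $L_{\A^1}$,
so it is an isomorphism.
\end{proof}

Let $\rH(k)$ and $\rH_{\log}(k)$ be defined like $\SH_{S^1}(k)$ and $\logSH_{S^1}(k)$,
with spaces in place of spectra and with the cartesian monoidal structure.
The first assertion below is \cite[Theorem 4.4]{Park}.

\begin{cor}
\label{unstable}
The analog of Theorem \ref{main} holds for $\logSH_{S^1}(k)$ and $\SH_{S^1}(k)$.
For $\rH_{\log}(k)$ and $\rH(k)$,
there is an adjunction satisfying the analogs of \textup{(1)--(4)},
but the analog of \textup{(5)} fails.
\end{cor}
\begin{proof}
For the first assertion,
omit the inversion of $\bP$ in the proof above.
Stability was used only in Lemma \ref{interior},
which enters only the proof of (5).
So the same argument with presheaves of spaces proves (1)--(4) unstably.

Finally,
consider the strict Nisnevich sheaf of sets $Y\mapsto \cO(\ul{Y})^\times$.
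Since every $\ul{Y}$ is normal,
this sheaf is $\square$-invariant and $\A^1$-invariant,
and it inverts admissible blow-ups.
It does not invert $\G_m\to (\A^1,0)$,
whereas by adjunction every object in the image of $\omega^*$ does.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4}
{\sc M.~Artin, A.~Grothendieck, and J.-L. Verdier}, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 1}, Lecture Notes in Math. 269, Springer, 1972.

\bibitem{logSH}
{\sc F.~Binda, D.~Park, and P.~A. {\O}stv{\ae}r}, {\em Logarithmic motivic homotopy theory}, arXiv:2303.02729.

\bibitem{logDM}
{\sc F.~Binda, D.~Park, and P.~A. {\O}stv{\ae}r}, {\em Triangulated categories of logarithmic motives over a field}, Ast\'erisque, 433 (2022).

\bibitem{Bur}
{\sc V.~Burghardt}, {\em Loyalty of the affine line in motivic homotopy theory}, arXiv:2610.11802.

\bibitem{KaMi}
{\sc B.~Kahn and H.~Miyazaki}, {\em Topologies on schemes and modulus pairs}, Nagoya Math. J., 244 (2021), pp.~283--313; arXiv:1910.14595.

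\bibitem{Kato}
{\sc K.~Kato}, {\em Toric singularities}, Amer. J. Math., 116 (1994), pp.~1073--1099.

\bibitem{KeMi}
{\sc S.~Kelly and H.~Miyazaki}, {\em Modulus sheaves with transfers}, arXiv:2106.12837.

\bibitem{HTT}
{\sc J.~Lurie}, {\em Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{HA}
{\sc J.~Lurie}, {\em Higher algebra}, 2017.

\bibitem{MV}
{\sc F.~Morel and V.~Voevodsky}, {\em $\mathbf{A}^1$-homotopy theory of schemes}, Inst. Hautes \'Etudes Sci. Publ. Math., 90 (1999), pp.~45--143.

\bibitem{Ogu}
{\sc A.~Ogus}, {\em Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

\bibitem{logA1}
{\sc D.~Park}, {\em $\mathbb{A}^1$-homotopy theory of log schemes}, arXiv:2205.14750 (numbering as cited in \cite{Park}).

\bibitem{Park}
{\sc D.~Park}, {\em On the log motivic stable homotopy groups}, Homology Homotopy Appl., 27 (2025), pp.~1--15; arXiv:2308.07683.

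\bibitem{ParkMS}
{\sc D.~Park}, {\em Motivic spectra are logarithmic}, arXiv:2612.15717.

\bibitem{Rob}
{\sc M.~Robalo}, {\em $K$-theory and the bridge from motives to noncommutative motives}, Adv. Math., 269 (2015), pp.~399--550.

\bibitem{Stacks}
{\sc The Stacks Project Authors}, {\em The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
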